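\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{THM}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\degv}{\underline{\deg}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

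\begin{document}

\title{Tame components and generalized cluster monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional algebra. An indecomposable $g$-vector is
tame if two general presentations with this $g$-vector have no extensions.
To every such vector which is not rigid we attach a projective line of
modules, on which a general presentation has exactly one zero. It follows
that compatible tame vectors are always part of a $\Z$-basis of the
Grothendieck group, as is known for rigid ones, and that a vector with a
tame multiple is itself tame. For $2$-Calabi-Yau tilted algebras with $n$
simple modules, we show that $s$ compatible tame vectors, $k$ of which are
not rigid, satisfy $s+k\le n$. As an application, we describe the
corresponding part of the dual semicanonical basis of a unipotent cell, and
we sharpen a theorem of Gei{\ss} and Schr\"oer on extension-orthogonal
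components of nilpotent varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm

\section{Introduction and main results}

\subsection{}
Gei{\ss}, Leclerc and Schr\"oer \cite{GLS3} described the dual
semicanonical basis of a unipotent cell in terms of strongly reduced
components of module varieties, and Plamondon \cite{Pl} parametrized these
components by $g$-vectors. Every basis element is a product of elements
attached to indecomposable components, and can thus be seen as a generalized
cluster monomial \cite{CLS}. A factor can be repeated exactly when two
general modules of its component have no extensions. We call such components
tame. They include the rigid components, but also the component behind
Leclerc's imaginary vector \cite{Le,GS}.

For rigid components, $\tau$-tilting theory shows that compatible
$g$-vectors span a unimodular cone \cite{AIR,DF}. The proof completes them to
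a cluster, and this is impossible for tame components which are not rigid.
The first aim of this paper is to prove unimodularity nevertheless, for an
arbitrary algebra. The second aim is to show that, in a $2$-Calabi-Yau
category, a non-rigid tame component takes the place of at least two cluster
variables.

Two conjectures are raised in \cite{GLS3}: that all cluster-tilting modules
of $\cC_w$ are reachable, and that generic bases exist for all antisymmetric
cluster algebras. We prove neither of them. Our results are more limited,
and concern the tame part of the generic basis.

\subsection{}
Let $A$ be a basic finite-dimensional $\C$-algebra with $n$ simple modules,
and let $K\cong\Z^n$ be the Grothendieck group of projective $A$-modules. It
is dual to the group of dimension vectors via
$\pr{[P]}{N}=\dim\Hom_A(P,N)$. A \emph{presentation} is a morphism
$f\colon P_1\to P_0$ of projective modules, and its \emph{class} is
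$[P_0]-[P_1]$. For $\delta\in K$ put $H_\delta:=\Hom_A(P_1,P_0)$, where
$\delta=[P_0]-[P_1]$ and $P_0,P_1$ have no common summand.

We write $f\perp g$ if $\Hom(f,g[1])=0=\Hom(g,f[1])$ in the homotopy
category, and $\delta\perp\eta$ if $f\perp g$ for some
$(f,g)\in H_\delta\times H_\eta$. Following \cite{DF}, the vector $\delta$ is
\begin{itemize}
\item \emph{indecomposable} if a general $f\in H_\delta$ is indecomposable;
\item \emph{tame} if $\delta\perp\delta$;
\item \emph{rigid} if $f\perp f$ for some $f\in H_\delta$.
\end{itemize}
The classes of the indecomposable summands of a general $f\in H_\delta$ are
the \emph{summands} of $\delta$. They form its canonical decomposition.

A \emph{family} over $\PP^1$ is a vector bundle $\cN$ with an action of $A$.
Its fibres $N_\lambda$ are $A$-modules. Let $\degv\,\cN$ be the vector formed
by the degrees of the bundles $e_v\cN$, where $e_1,\ldots,e_n$ are the
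primitive idempotents of $A$. Our first main result is

\begin{THM}\label{T1}
Let $\eta\in K$ be indecomposable, tame and not rigid, and let
$\delta\perp\eta$. There is a family $\cN$ over $\PP^1$ with the following
properties:
\begin{itemize}
\item[(i)] With finitely many exceptions, the fibres are $\eta$-stable and
pairwise non-isomorphic.
\item[(ii)] For general $f\in H_\eta$, the module $\Coker(f)$ has exactly one
$\eta$-stable quotient up to isomorphism, and this is a fibre of $\cN$.
\item[(iii)] We have $\pr{\eta}{\degv\,\cN}=-1$. If $m$ is sufficiently
divisible, then $\pr{\zeta}{\degv\,\cN}=0$ for every summand $\zeta\ne\eta$
of $m\delta$.
\end{itemize}
\end{THM}

\subsection{}
Derksen and Fei \cite{DF} asked how the canonical decomposition behaves under
multiples. In general it behaves badly: an indecomposable vector can have a
decomposable double, see \cite{AI}. Theorem~\ref{T1} shows that non-rigid
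tame summands never appear with a fractional density.

\begin{THM}\label{T2}
Let $\delta\in K$, and let $\eta$ be a tame non-rigid summand of some
positive multiple of $\delta$. Then there is an integer $a\ge1$ such that
$\eta$ has multiplicity $ma$ in $m\delta$ for all sufficiently divisible $m$.
\end{THM}

A \emph{clique} is a set $\{\delta_1,\ldots,\delta_s\}$ of indecomposable
vectors with $\delta_i\perp\delta_j$ for all $i$ and $j$, including $i=j$.

\begin{THM}\label{T3}
Every clique is part of a $\Z$-basis of $K$. If $m\delta$ is tame for some
$m\ge1$, then $\delta$ is tame, and the canonical decomposition of $m\delta$
consists of $m$ copies of that of $\delta$.
\end{THM}

\subsection{}
Next, let $\cC$ be a Hom-finite Krull-Schmidt $2$-Calabi-Yau triangulated
category, and let $A=\End_\cC(T)^{\rm op}$ for a basic cluster-tilting object
$T$. By \cite{Am}, this includes all finite-dimensional Jacobian algebras.
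Let $B$ be the matrix with entries
$\dim\Ext^1_A(S,S')-\dim\Ext^1_A(S',S)$, where $S$ and $S'$ run through the
simple modules.

\begin{THM}\label{T4}
For such an algebra $A$, consider a clique with $s$ elements, $k$ of which
are not rigid. Then
\[
s+k\le n\qquad\text{and}\qquad 2k\le\rk B .
\]
\end{THM}

\subsection{}
Finally, let $\Lambda$ be a preprojective algebra, let $w$ be a Weyl group
element of length $r$, and let $\cC_w$ be the associated Frobenius category
of $\Lambda$-modules. Fix a reduced expression of $w$. The irreducible
components $Z_{\mathbf a}$ of the varieties of modules in $\cC_w$ are indexed
by their Lusztig data $\mathbf a\in\N^r$, see \cite{GLS2}. Let
$\rho_{\mathbf a}$ be the corresponding dual semicanonical basis vector. We
write $Z\perp Z'$ if $\Ext^1_\Lambda(X,X')=0$ for some $(X,X')\in Z\times Z'$.

\begin{THM}\label{T5}
Let $Z_{\mathbf a_1},\ldots,Z_{\mathbf a_s}$ be distinct indecomposable
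components with $Z_{\mathbf a_i}\perp Z_{\mathbf a_j}$ for all $i,j$. Assume
that exactly $k$ of them have no dense orbit. Then the following hold:
\begin{itemize}
\item[(i)] $s+k\le r$.
\item[(ii)] The vectors $\mathbf a_1,\ldots,\mathbf a_s$ are part of a
$\Z$-basis of $\Z^r$. If $\mathbf a\in\N^r$ lies in the real cone which they
span, then $\rho_{\mathbf a}$ is a monomial in the $\rho_{\mathbf a_j}$.
\end{itemize}
Moreover, for all $\mathbf a\in\N^r$ and $m\ge1$ we have
$Z_{m\mathbf a}\perp Z_{m\mathbf a}$ if and only if
$Z_{\mathbf a}\perp Z_{\mathbf a}$.
\end{THM}

In Dynkin type, Gei{\ss} and Schr\"oer \cite{GS} proved that $s$ is at most
the number of positive roots. They conjectured a formula for the size of a
maximal clique, in which each generic parameter lowers the size by one.
Part~(i) is the predicted upper bound whenever the non-rigid members depend
on one parameter. We do not prove the opposite inequality. For recent work on
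these components in type $A$, see \cite{LS}.

\subsection{}
Several ideas used below are classical. The determinants attached to pairs of
a presentation and a module are Schofield's semi-invariants \cite{S}, and we
complete families by Langton's method \cite{La}. For tame and Schur-tame
algebras, rational curves of stable modules appear in \cite{CC}, and bands
are used in \cite{PY} to study the $g$-vector fan. Infinite families of
stable modules attached to non-rigid tame vectors are studied in \cite{Pf}.
The linear independence of a clique is proved in \cite{GS,DF}, see also
\cite{AI}. The main new step is the count of zeros in Section~\ref{S4}, which
rests on the normality of determinantal varieties and needs no assumption on
the representation type of $A$.

\subsection{}
Section~\ref{S2} collects known facts on presentations. In Section~\ref{S3}
we study the divisor of presentations which map to a given stable module, and
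in Section~\ref{S4} we count these modules. Theorems~\ref{T1}, \ref{T2}
and~\ref{T3} are proved in Section~\ref{S5}, Theorem~\ref{T4} in
Section~\ref{S6}, and Theorem~\ref{T5} in Section~\ref{S7}.

\subsection{Notation}
Modules are finite-dimensional left modules, $D=\Hom_\C(-,\C)$, and $\nu$ is
the Nakayama functor. A property holds for a \emph{general} point of an
irreducible variety if it holds on a dense open subset. We write $[N]$ for
the dimension vector of a module $N$.

\section{Reminder on general presentations}\label{S2}

\subsection{}
For a presentation $f\colon P_1\to P_0$ put $M_f:=\Coker(f)$ and
$M^f:=\Ker(\nu f)$. For a module $N$ consider the linear map
\[
f_N\colon\Hom_A(P_0,N)\to\Hom_A(P_1,N),
\]
and let $E(f,N)$ be its cokernel. There are functorial isomorphisms
\begin{equation}\label{e1}
\Ker(f_N)\cong\Hom_A(M_f,N),\qquad E(f,N)\cong D\Hom_A(N,M^f).
\end{equation}
If $f$ has class $\delta$, then
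$\pr{\delta}{N}=\dim\Hom_A(M_f,N)-\dim E(f,N)$. We also have
$\Hom(f,g[1])\cong E(f,M_g)$. The next observation will be used repeatedly.

\begin{Lem}\label{L0}
Let $f\perp g$. Then $E(g,N)=0$ for every quotient $N$ of $M_f$, and
$\Hom_A(M_g,N)=0$ for every submodule $N$ of $M^f$. If $N$ is both, then
$g_N$ is bijective.
\end{Lem}

\begin{proof}
The functor $E(g,-)$ is right exact and vanishes on $M_f$. By \eqref{e1} we
have $\Hom_A(M_g,M^f)\cong DE(f,M_g)=0$.
\end{proof}

\subsection{}
The group $G=\Aut(P_0)\times\Aut(P_1)$ acts on the \emph{presentation space}
$H=\Hom_A(P_1,P_0)$. The normal space to the orbit of $f$ is $E(f,M_f)$. We
use the following facts from \cite{DF}, see also \cite{Pl,AIR}.

\begin{itemize}
\item[(P1)] The condition $f\perp g$ is open. A general element of a
presentation space of class $\delta$ is the direct sum of an isomorphism and
a general element of $H_\delta$.

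\item[(P2)] Let $H$ be the presentation space containing $H_1\oplus H_2$, and
let $f_1\in H_1$ and $f_2\in H_2$ satisfy $f_1\perp f_2$. Then the action map
$G\times H_1\times H_2\to H$ is smooth at $(1,f_1,f_2)$. Indeed, the cokernel
of its differential is $E(f_1,M_{f_2})\oplus E(f_2,M_{f_1})$.

\item[(P3)] A sum $\delta=\delta_1+\cdots+\delta_s$ of indecomposable vectors
is the canonical decomposition if and only if $\delta_i\perp\delta_j$ for
$i\ne j$. In this case $\zeta\perp\delta$ if and only if $\zeta\perp\delta_j$
for all $j$.

\item[(P4)] A clique of rigid vectors is part of a $\Z$-basis of $K$.
\end{itemize}

By (P3), the tame vectors are precisely the $\N$-linear combinations of
cliques.

\subsection{}
Let $\theta\in K$. A module $N$ is \emph{$\theta$-semistable} if
$\pr{\theta}{N}=0$ and $\pr{\theta}{N'}\le0$ for all submodules $N'$. These
modules form an abelian category, whose simple objects are the
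\emph{$\theta$-stable} modules. The stable modules of a given dimension
vector have a quasi-projective moduli space, which is a geometric quotient
\cite{K}. If $g$ has class $\theta$ and $g_N$ is bijective, then $N$ is
$\theta$-semistable. Conversely, we have by \cite[Theorem~3.6]{F}:

\begin{itemize}
\item[(P5)] If $N$ is $\theta$-semistable, then $g_N$ is bijective for some
$m\ge1$ and some $g\in H_{m\theta}$.
\end{itemize}

\section{The divisor of a stable module}\label{S3}

\subsection{}
Until the end of Section~\ref{ss:proof1} we fix an indecomposable tame vector
$\eta$ which is not rigid. By \emph{stable} and \emph{semistable} we mean
$\eta$-stable and $\eta$-semistable.

Call a presentation $f$ \emph{admissible} if $f\perp g$ for some, and hence
for general, $g\in H_\eta$. Direct sums of admissible presentations are
admissible. The admissible elements of a presentation space $H$ form an open
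subset $H^\circ$. If $\zeta\perp\eta$, then $H_\zeta^\circ$ is not empty. For
admissible $f$, let $\St(f)$ be the set of isomorphism classes of stable
modules $S$ with $\Hom_A(M_f,S)\ne0$.

\begin{Lem}\label{L1}
Let $f$ be admissible, and let $S_1,\ldots,S_p$ be pairwise non-isomorphic
stable modules. Then the canonical map
\[
M_f\to\bigoplus_a D\Hom_A(M_f,S_a)\otimes S_a
\]
is surjective, and the canonical map
\[
\bigoplus_a\Hom_A(S_a,M^f)\otimes S_a\to M^f
\]
is injective. In particular, $\St(f)$ is the set of stable quotients of
$M_f$, and it is finite.
\end{Lem}

\begin{proof}
Let $I$ be the image of the first map. By Lemma~\ref{L0} we have
$\pr{\eta}{I}\ge0$. Since $I$ is a submodule of a semistable module, it is
semistable. Hence it is a direct summand of the target. Every map
$M_f\to S_a$ factors through $I$, so $I$ is the whole target. The second
statement is dual.
\end{proof}

\begin{Lem}\label{L2}
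For every $f\in H^\circ_\eta$ the set $\St(f)$ is not empty. Each
$S\in\St(f)$ embeds into $M^f$.
\end{Lem}

\begin{proof}
Since $\eta$ is not rigid, there is a non-zero map $M_f\to M^f$. Its image is
semistable by Lemma~\ref{L0}, so it has a stable quotient. For $S\in\St(f)$,
the equality $\pr{\eta}{S}=0$ and \eqref{e1} give $\Hom_A(S,M^f)\ne0$. Now
apply Lemma~\ref{L1}.
\end{proof}

\subsection{}
Let $H$ be a presentation space of class $\delta$, and let $S$ be stable with
$\pr{\delta}{S}=0$. Then $f_S$ is a square matrix. Let
$D_S\subseteq H^\circ$ be the subscheme defined by $\det f_S=0$. Its points
are the admissible $f$ with $S\in\St(f)$.

\begin{Lem}\label{L3}
Let $S_1,\ldots,S_p$ be pairwise non-isomorphic stable modules with
$\pr{\delta}{S_a}=0$. Then the scheme $D_{S_1}\cap\cdots\cap D_{S_p}$ is
empty, or it is normal of pure codimension $p$ in $H^\circ$. In particular,
it is reduced and its irreducible components are disjoint.
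\end{Lem}

\begin{proof}
Let $f$ be a point of the intersection. For each $a$, choose a maximal
invertible submatrix of $f_{S_a}$ and take the Schur complement. On a
neighbourhood of $f$ this defines a morphism $\Phi=(\Phi_a)_a$ to
\[
\prod_a\Hom_\C\bigl(\Hom_A(M_f,S_a),E(f,S_a)\bigr),
\]
such that $D_{S_a}$ is given by $\det\Phi_a=0$. The differential of $\Phi_a$
at $f$ sends $f'\in H$ to the map $\varphi\mapsto[\varphi\pi f']$, where
$\pi\colon P_0\to M_f$ is the projection. So $d\Phi$ factors through the
surjection $H\to E(f,M_f)$. By \eqref{e1}, the transpose of the induced map
is
\[
\bigoplus_a\Hom_A(S_a,M^f)\otimes\Hom_A(M_f,S_a)\to\Hom_A(M_f,M^f),
\qquad\psi\otimes\varphi\mapsto\psi\varphi .
\]
The left-hand side is the space of homomorphisms between the two direct sums
of Lemma~\ref{L1}. The displayed map composes them with a surjection and an
injection, so it is injective. Hence $\Phi$ is smooth at $f$. The result
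follows, because the hypersurface of singular matrices is normal, and so is a
product of such hypersurfaces.
\end{proof}

\section{Counting stable quotients}\label{S4}

Both lemmas of this section are proved by the same method. In the space of
direct sums we exhibit two irreducible components of a scheme as in
Lemma~\ref{L3}, which pass through a common point. They must then coincide,
and we compare their general points by the Krull-Schmidt theorem.

\subsection{Different summands have different quotients}

\begin{Lem}\label{L4}
Let $\zeta\perp\eta$ be indecomposable. Let $U\subseteq H_\eta^\circ$ and
$U'\subseteq H_\zeta^\circ$ be dense open sets of indecomposable
presentations. Assume that every element of $U$ is orthogonal to some element
of $H_\zeta$. If $\St(f)\cap\St(f')\ne\varnothing$ for some $f\in U$ and
$f'\in U'$, then $\zeta=\eta$.
\end{Lem}

\begin{proof}
Let $S\in\St(f)\cap\St(f')$. By Lemmas~\ref{L2} and~\ref{L0} we have
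$\pr{\zeta}{S}=0$. Let $Z$ be the component of $D_S\cap U$ through $f$, and
let $Z'$ be the component of $D_S\cap U'$ through $f'$. Let $H$ be the
presentation space containing $f\oplus f'$, with group $G$. Inside $H^\circ$
define
\[
Y:=\overline{G\cdot(Z\oplus U')},\qquad Y':=\overline{G\cdot(U\oplus Z')}.
\]
These are irreducible subsets of $D_S$, and both contain $f\oplus f'$.

Choose $g'\in U'\setminus D_S$ with $g'\perp f$. By (P2), the action map
$G\times U\times U'\to H$ is smooth at $(1,f,g')$. Near this point, the
preimage of $D_S$ is $G\times Z\times U'$. Therefore
$G\cdot(Z\oplus(U'\setminus D_S))$ contains a non-empty open subset of $D_S$,
and $Y$ is a component of $D_S$. The same argument applies to $Y'$, since
$f'$ is admissible. By Lemma~\ref{L3} we get $Y=Y'$.

A general $h\in Y$ is a sum of two indecomposable presentations, and exactly
one of them has $S$ as a quotient. This summand has class $\eta$ because
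$h\in Y$ is general, and class $\zeta$ because $h\in Y'$ is general.
\end{proof}

\subsection{There is only one quotient}

\begin{Lem}\label{L5}
For general $f\in H_\eta$ the set $\St(f)$ has exactly one element.
\end{Lem}

\begin{proof}
The set of $f\in H^\circ_\eta$ with $|\St(f)|\ge2$ is constructible, since
the dimensions of the quotients of $M_f$ are bounded. By Lemma~\ref{L2}, it
is enough to show that it is not dense. Assume that it contains a dense open
set $U$. We may suppose that $U$ consists of indecomposable presentations.

\noindent(a)\, Fix $f_1\in U$ and $S\in\St(f_1)$. Let $Z$ be the component of
$D_S\cap U$ through $f_1$. The presentations which are not orthogonal to
$f_1$ form a proper closed subset $R$ of $H_\eta$. Call a stable module $S'$
\emph{excluded} if $S'\in\St(f_1)$, or if some component of $D_{S'}$ is
contained in $R$. By Lemma~\ref{L3}, the divisors of non-isomorphic stable
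modules have no common component. So only finitely many $S'$ are excluded,
and $Z\cap D_{S'}\ne Z$ whenever $S'\not\cong S$.

Hence there is some $f\in Z$ which lies on no divisor $D_{S'}$ with $S'$
excluded and $S'\not\cong S$. Choose $S'\in\St(f)$ with $S'\not\cong S$. Then
$S'$ is not excluded. Let $Z'$ and $Z''$ be the components through $f$ of
$D_{S'}\cap U$ and of $D_S\cap D_{S'}\cap U$, respectively.

\noindent(b)\, Let $H$ be the presentation space containing $f\oplus f$.
Inside $H^\circ$ define
\[
Y:=\overline{G\cdot(Z\oplus Z')},\qquad Y':=\overline{G\cdot(Z''\oplus U)}.
\]
These are irreducible subsets of $D_S\cap D_{S'}$, and both contain
$f\oplus f$.

Since $S'$ is not excluded, we have $S'\notin\St(f_1)$, and there is some
$f_2\in Z'$ with $f_2\perp f_1$ and $S\notin\St(f_2)$. The action map is
smooth at $(1,f_1,f_2)$. Near this point, the preimage of $D_S\cap D_{S'}$ is
$G\times Z\times Z'$. Thus $Y$ is a component of $D_S\cap D_{S'}$. Its
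general point is a sum of two indecomposable presentations, neither of which
has both $S$ and $S'$ as quotients.

Next, choose $g\in U\setminus(D_S\cup D_{S'})$ with $g\perp f$. Applying (P2)
at $(1,f,g)$, we see that $Y'$ is also a component of $D_S\cap D_{S'}$. Its
general point has an indecomposable summand with both quotients $S$ and $S'$.

By Lemma~\ref{L3} we have $Y=Y'$. This contradicts the Krull-Schmidt theorem.
\end{proof}

\section{The projective line of a tame vector}\label{S5}

\subsection{Proof of Theorem~\ref{T1}}\label{ss:proof1}
Put $\theta:=\eta+\delta$, so that $\theta\perp\eta$. The proof has four
steps.

\noindent(a) \emph{The curve.}
By Lemma~\ref{L5}, there is a dense open set $U\subseteq H_\eta^\circ$ of
indecomposable presentations such that each $f\in U$ has a unique stable
quotient $\sigma(f)$. After shrinking $U$, all $\sigma(f)$ have the same
dimension vector, and each $f\in U$ is orthogonal to some presentation of
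class $\theta$.

Let $\cM$ be the moduli space of stable modules with this dimension vector.
The graph of $\sigma$ is closed in $U\times\cM$ and maps bijectively onto
$U$. As we are in characteristic zero, $\sigma$ is a morphism after shrinking
$U$ again. Its non-empty fibres are the divisors $D_S\cap U$. So the closure
of its image is an irreducible curve, which is rational by L\"uroth's
theorem.

We identify a dense open subset $C$ of $\sigma(U)$ with an open subset of
$\PP^1$. The obstruction to a universal family over the function field of $C$
lies in the Brauer group of this field, which vanishes by Tsen's theorem.
After shrinking $C$, we get a family $\cN$ over $C$ whose fibre $N_\lambda$
represents the point $\lambda$. Replace $U$ by $\sigma^{-1}(C)$.

\noindent(b) \emph{Completion of the family.}
By Lemmas~\ref{L2} and~\ref{L0}, there is some $g\in H_\theta$ such that
$g_{N_\lambda}$ is bijective for one $\lambda\in C$. Shrinking $C$ and $U$,
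we may assume this for all $\lambda\in C$.

Let $\cO$ be the local ring of a point of $\PP^1\setminus C$. Since $A$ is
finite-dimensional, the generic fibre of $\cN$ contains $A$-stable
$\cO$-lattices. For such a lattice $L$ the map $g_L$ is injective, and its
cokernel has finite length $\ell(L)$. Choose $L$ with $\ell(L)$ minimal, and
let $N$ be its special fibre. For a submodule $N'\subseteq N$, let
$L'\subseteq L$ be the preimage of $N'$. The Snake Lemma, applied to
$0\to L'\to L\to N/N'\to0$, gives
\[
\ell(L')=\ell(L)+\pr{\theta}{N/N'}=\ell(L)-\pr{\theta}{N'} .
\]
By minimality, $\pr{\theta}{N'}\le0$. These lattices extend $\cN$ to a family
over $\PP^1$ all of whose fibres are $\theta$-semistable. Properties (i) and
(ii) hold by construction.

\noindent(c) \emph{No fixed zeros.}
For $m\ge1$, let $O_m$ be the set of $\lambda\in\PP^1$ such that
$g_{N_\lambda}$ is bijective for some $g\in H_{m\theta}$. This set is open,
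and $O_m\subseteq O_{m'}$ if $m$ divides $m'$. By (P5) these sets cover
$\PP^1$. Hence $O_m=\PP^1$ for all sufficiently divisible $m$.

Fix such an $m$. By (P3), the summands of $m\theta$ are $\eta$ and the
summands of $m\delta$. Let $\zeta$ be one of them. Then $\zeta\perp\eta$, and
for each fixed $\lambda$ the map $g_{N_\lambda}$ is bijective for general
$g\in H_\zeta$. The determinant of
$g_\cN\colon\Hom_A(P_0,\cN)\to\Hom_A(P_1,\cN)$ is therefore a non-zero
section of a line bundle of degree $-\pr{\zeta}{\degv\,\cN}$. For general
$g$, it has no zero in any prescribed finite subset of $\PP^1$.

\noindent(d) \emph{Moving zeros.}
First let $\zeta\ne\eta$. Let $U_1\subseteq U$ be the dense open set of
presentations which are orthogonal to some element of $H_\zeta$. The
complement of $\sigma(U_1)$ in $\PP^1$ is finite. For general $g\in H_\zeta$,
the section $\det g_\cN$ has no zero on this complement by (c), and it has no
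zero on $\sigma(U_1)$ by Lemma~\ref{L4}. Thus $\pr{\zeta}{\degv\,\cN}=0$.

Now let $\zeta=\eta$. Consider the divisor in $U\times C$ defined by
$\det f_{N_\lambda}=0$. Its fibre over $\lambda$ is $D_{N_\lambda}\cap U$,
which is a reduced divisor by Lemma~\ref{L3}. So our divisor is reduced. As a
set it is the graph of $\sigma$, hence it is this graph as a scheme.
Therefore, for $f\in U$, the section $\det f_\cN$ has exactly one zero on
$C$, and this zero is simple. For general $f$ there is no other zero by (c).
Thus $\pr{\eta}{\degv\,\cN}=-1$. This finishes the proof.

\subsection{Proof of Theorem~\ref{T2}}
Assume that $\eta$ is a summand of $m_1\delta$. As $\eta$ is tame, we have
$\eta\perp m_1\delta$. Apply Theorem~\ref{T1} to $\eta$ and $m_1\delta$, and
put $a:=-\pr{\delta}{\degv\,\cN}\in\Z$. For sufficiently divisible $m$,
part~(iii) shows that the multiplicity of $\eta$ in $m\delta$ is $ma$. By
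(P3), $\eta$ is a summand of every positive multiple of $m_1\delta$. Hence
$a\ge1$.

\subsection{Proof of Theorem~\ref{T3}}
Let $\{\delta_1,\ldots,\delta_s\}$ be a clique, and put
$\delta:=\delta_1+\cdots+\delta_s$. The summands of $m\delta$ are the
$\delta_j$. For every non-rigid $\delta_i$, Theorem~\ref{T1} therefore yields
an integer vector $c_i$ with $\pr{\delta_i}{c_i}=1$ and
$\pr{\delta_j}{c_i}=0$ for $j\ne i$.

Let $\gamma=\sum_ja_j\delta_j\in K$ with $a_j\in\Q$. For non-rigid $\delta_i$
we get $a_i=\pr{\gamma}{c_i}\in\Z$. Subtracting these terms and using (P4),
we see that all $a_j$ are integers. The same argument shows that they all
vanish if $\gamma=0$. So the $\delta_j$ form a basis of a saturated
sublattice of $K$.

Finally, if $m\gamma$ is tame, then $m\gamma=\sum_jm_j\delta_j$ for some
clique and some $m_j\in\N$. By what we have just proved, $m$ divides each
$m_j$. Now apply (P3).

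\subsection{Examples}
For the Kronecker algebra, let $\eta$ be the class of the minimal
presentation of a regular module of dimension vector $(1,1)$. For
$\delta=\eta$ we can take for $\cN$ the family
$\cO(-1)\rightrightarrows\cO$ given by the two homogeneous coordinates.

Tensor this algebra with $\C[x]/(x^2)$. The vector $\eta$ is still
indecomposable and tame, and the same family works, with $x$ acting by zero.
A general presentation now depends on two parameters. Thus the line in
Theorem~\ref{T1} parametrizes the stable quotients, and not necessarily the
presentations.

Tameness cannot be dropped from Theorem~\ref{T3}. For the Kronecker quiver
with three arrows, all positive multiples of $(1,1)$ are Schur roots. So an
indecomposable vector need not even be primitive.

\section{Cliques in 2-Calabi-Yau categories}\label{S6}

\subsection{}
Let $\cC$, $T$ and $A$ be as in Theorem~\ref{T4}, and let $\Sigma$ be the
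suspension. The functor $F=\Hom_\cC(T,-)$ is full. Every $X\in\cC$ fits into
a triangle $T_1\to T_0\to X\to\Sigma T_1$ with $T_0,T_1\in\add(T)$. This
gives a presentation $f$, whose class is the \emph{index} $\ind X$. All
presentations arise in this way, and we have $FX\cong M_f$ and
$F\Sigma X\cong M^f$, see \cite{KR}. We need two further facts.

\begin{itemize}
\item[(C1)] If $X$ and $Y$ have presentations $f$ and $g$, then
$\Ext^1_\cC(X,Y)=0$ if and only if $f\perp g$, see
\cite[Section~4]{AIR}.

\item[(C2)] There is a linear map $\beta$ from the group of dimension vectors
to $K$, given by the matrix $\pm B$, such that for every triangle
$X\to E\to Y\xrightarrow{\varepsilon}\Sigma X$ we have
\[
\ind E=\ind X+\ind Y-\beta[\operatorname{Im}F\varepsilon],
\]
see \cite[Proposition~2.2, Lemma~3.3 and Theorem~3.4]{P}.
\end{itemize}

\subsection{Proof of Theorem~\ref{T4}}
By Theorem~\ref{T3} a clique has at most $n$ elements. Enlarging a clique
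decreases neither $s$ nor $k$, so we may assume that
$\{\delta_1,\ldots,\delta_s\}$ is maximal. Let $\delta_1,\ldots,\delta_k$ be
its non-rigid elements.

Let $1\le i\le k$ and let $f\in H_{\delta_i}$ be general. Let $S_i$ be the
$\delta_i$-stable quotient of $M_f$. Its dimension vector does not depend on
$f$. By Lemma~\ref{L2} it embeds into $M^f$, so Lemma~\ref{L0} gives
\begin{equation}\label{e2}
\pr{\delta_j}{S_i}=0\qquad(1\le j\le s).
\end{equation}
Let $X$ be the object with presentation $f$. Lift the composition
$M_f\to S_i\to M^f$ to a morphism $\varepsilon\colon X\to\Sigma X$, and
complete it to a triangle $X\to E\to X\xrightarrow{\varepsilon}\Sigma X$. By
(C2), the index of $E$ is
\[
\gamma_i:=2\delta_i-\beta[S_i].
\]
If $Y$ has a general presentation of class $\delta_j$, then
$\Ext^1_\cC(X,Y)=0$, hence $\Ext^1_\cC(E,Y)=0$. If $E'$ is constructed in the
same way from a second general $f'\in H_{\delta_i}$, then $f\perp f'$, hence
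$\Ext^1_\cC(E,E')=0$. By (C1) and (P1), the vector $\gamma_i$ is tame and
orthogonal to all $\delta_j$. By maximality, all its summands belong to the
clique. Thus
\begin{equation}\label{e3}
2\delta_i-\beta[S_i]=\sum_{j=1}^sm_{ij}\delta_j\qquad\text{with }m_{ij}\in\N .
\end{equation}

Let $d_j$ be the dimension of the cokernel of a general element of
$H_{\delta_j}$. For $j\le k$ we have $d_j>0$. The dimension of the cokernel
is upper semicontinuous, and $FX\to FE\to FX\to S_i\to0$ is exact. It follows
that
\[
\sum_{j=1}^km_{ij}d_j\le\dim FE\le2d_i-\dim S_i<2d_i\qquad(1\le i\le k).
\]
Hence the non-negative matrix $(m_{ij})_{1\le i,j\le k}$ has spectral radius
less than $2$, and $2$ is not one of its eigenvalues. Since the $\delta_j$
are linearly independent, \eqref{e3} shows that
$\beta[S_1],\ldots,\beta[S_k]$ are linearly independent.

So the vectors $[S_i]$ span a subspace $L$ of dimension $k$ on which $\beta$
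is injective. By \eqref{e2}, $L$ is orthogonal to the $s$ independent vectors
$\delta_j$. This proves $s+k\le n$. By \eqref{e2} and \eqref{e3}, $L$ is
isotropic for the antisymmetric form $(x,y)\mapsto\pr{\beta x}{y}$, and it
meets the radical of this form trivially. This proves $2k\le\rk B$.

For the Kronecker algebra and the clique $\{\eta\}$, both inequalities are
equalities.

\section{Components of nilpotent varieties}\label{S7}

\subsection{}
We recall some facts from \cite{GLS2} and \cite[Section~8]{GLS3}. The stable
category of $\cC_w$ is $2$-Calabi-Yau. The reduced expression determines a
basic cluster-tilting module $V$ with $r$ indecomposable summands. Let $n$ be
the number of those which are not projective-injective, and let $A$ be the
opposite of the stable endomorphism algebra of $V$.

Every $X\in\cC_w$ has a resolution $0\to V''\to V'\to X\to0$ with
$V',V''\in\add(V)$. The class $[V']-[V'']\in\Z^r$ is obtained from the
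Lusztig datum of $X$ by a linear automorphism of $\Z^r$. The modules with a
given class form an irreducible variety, whose closure is $Z_{\mathbf a}$.
Dropping the projective-injective coordinates, we obtain a surjective linear
map
\[
\delta\colon\Z^r\to K .
\]
The Lusztig data of the $r-n$ indecomposable projective-injective modules
form a basis of its kernel.

Given $\mathbf a$, we can add a common summand to $V'$ and $V''$ so that the
same pair resolves all modules with Lusztig datum $\mathbf a$. The
monomorphisms $V''\to V'$ with cokernel in $\cC_w$ form an open set. Thus a
general module in $Z_{\mathbf a}$ is the cokernel of a general morphism
$V''\to V'$. In the stable category it has a general presentation of class
$\delta(\mathbf a)$. By (C1) we get
\begin{equation}\label{e4}
Z_{\mathbf a}\perp Z_{\mathbf b}\iff\delta(\mathbf a)\perp\delta(\mathbf b).
\end{equation}
For the same reason, $\delta$ sends distinct indecomposable components which
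are not projective-injective to distinct indecomposable vectors. A component
has a dense orbit if and only if it contains a rigid module, that is, if and
only if $\delta(\mathbf a)$ is rigid.

\subsection{Proof of Theorem~\ref{T5}}
At most $r-n$ of the given components are projective-injective. By
\eqref{e4}, the others yield a clique in $K$ with $k$ non-rigid elements. So
(i) follows from Theorem~\ref{T4}.

By Theorem~\ref{T3} this clique is part of a basis of $K$. Hence the
$\mathbf a_j$ are part of a basis of $\Z^r$. A lattice point $\mathbf a$ of
their real cone is therefore of the form $\sum_jm_j\mathbf a_j$ with
$m_j\in\N$. By \cite{CBS}, the direct sums with $m_j$ summands from
$Z_{\mathbf a_j}$ are dense in an irreducible component. Since Lusztig data
are additive, this component is $Z_{\mathbf a}$. Now
\cite[Theorem~1.1]{GLS1} gives
$\rho_{\mathbf a}=\prod_j\rho_{\mathbf a_j}^{m_j}$, which proves (ii).

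The last statement follows from \eqref{e4}, Theorem~\ref{T3} and the
linearity of $\delta$.

\subsection{An example}
In type $A_5$ and for the longest element $w$ we have $r=15$. By \cite{GS}, a
maximal clique consists either of $15$ rigid components, or of $14$
components one of which is not rigid. The component of Leclerc's imaginary
vector occurs in the second case. In both cases $s+k=15$, so the bound in
Theorem~\ref{T5}(i) is attained.

\begin{thebibliography}{GLS3}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten,
\emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).

\bibitem[Am]{Am} C. Amiot, \emph{Cluster categories for algebras of global
dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

\bibitem[AI]{AI} S. Asai, O. Iyama, \emph{Semistable torsion classes and
canonical decompositions in Grothendieck groups}, Proc. Lond. Math. Soc. 129
(2024).

\bibitem[CC]{CC} A. Carroll, C. Chindris, \emph{Moduli spaces of modules of
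Schur-tame algebras}, Algebr. Represent. Theory 18 (2015).

\bibitem[CLS]{CLS} G. Cerulli Irelli, D. Labardini-Fragoso, J. Schr\"oer,
\emph{Caldero-Chapoton algebras}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[CBS]{CBS} W. Crawley-Boevey, J. Schr\"oer, \emph{Irreducible
components of varieties of modules}, J. Reine Angew. Math. 553 (2002).

\bibitem[DF]{DF} H. Derksen, J. Fei, \emph{General presentations of
algebras}, Adv. Math. 278 (2015).

\bibitem[F]{F} J. Fei, \emph{Tropical $F$-polynomials \& general
presentations}, J. Lond. Math. Soc. 107 (2023).

\bibitem[GLS1]{GLS1} C. Gei{\ss}, B. Leclerc, J. Schr\"oer,
\emph{Semicanonical bases and preprojective algebras}, Ann. Sci. \'Ecole
Norm. Sup. 38 (2005).

\bibitem[GLS2]{GLS2} C. Gei{\ss}, B. Leclerc, J. Schr\"oer, \emph{Kac-Moody
groups and cluster algebras}, Adv. Math. 228 (2011).

\bibitem[GLS3]{GLS3} C. Gei{\ss}, B. Leclerc, J. Schr\"oer, \emph{Generic
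bases for cluster algebras and the Chamber Ansatz}, J. Amer. Math. Soc. 25
(2012).

\bibitem[GS]{GS} C. Gei{\ss}, J. Schr\"oer, \emph{Extension-orthogonal
components of preprojective varieties}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[KR]{KR} B. Keller, I. Reiten, \emph{Cluster-tilted algebras are
Gorenstein and stably Calabi-Yau}, Adv. Math. 211 (2007).

\bibitem[K]{K} A. King, \emph{Moduli of representations of
finite-dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[La]{La} S. Langton, \emph{Valuative criteria for families of vector
bundles on algebraic varieties}, Ann. of Math. 101 (1975).

\bibitem[LS]{LS} E. Lapid, M. Shusterman, \emph{A hereditary theorem for
rigid and pseudorigid components of Lusztig's nilpotent varieties in type
$A$}, arXiv:2609.06601.

\bibitem[Le]{Le} B. Leclerc, \emph{Imaginary vectors in the dual canonical
basis of $U_q(\mathfrak n)$}, Transform. Groups 8 (2003).

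\bibitem[P]{P} Y. Palu, \emph{Cluster characters for 2-Calabi-Yau
triangulated categories}, Ann. Inst. Fourier 58 (2008).

\bibitem[Pf]{Pf} C. Pfeifer, \emph{Remarks on $\tau$-tilted versions of the
second Brauer-Thrall conjecture}, Bull. Lond. Math. Soc. 57 (2025).

\bibitem[Pl]{Pl} P.-G. Plamondon, \emph{Generic bases for cluster algebras
from the cluster category}, Int. Math. Res. Not. (2013).

\bibitem[PY]{PY} P.-G. Plamondon, T. Yurikusa, \emph{Tame algebras have
dense $g$-vector fans}, with an appendix by B. Keller, Int. Math. Res. Not.
(2023).

\bibitem[S]{S} A. Schofield, \emph{Semi-invariants of quivers}, J. London
Math. Soc. 43 (1991).

\end{thebibliography}

\end{document}
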